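# Prescribing Ricci curvature on a product of spheres without symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buttsworth and Krishnan showed that certain doubly warped product metrics on $\mathbb S^n\times\mathbb S^m$ become Ricci tensors once the two factors are scaled separately. We drop their reflection symmetry, weaken their conditions on the first warping function, and allow the second to be any positive function on $\mathbb S^n$. We then show that the conclusion persists on an open subset of the space of all metrics. The main tool is an integral identity for the linearised Ricci operator. We also treat non-trivial sphere bundles and the equation with a single scaling constant.

## 1. Introduction

Given a symmetric 2-tensor field $T$ on a manifold $M$, the prescribed Ricci curvature problem asks for a metric $g$ with $\operatorname{Ric}(g)=T$. DeTurck [D1] solved it near any point where $T$ is non-degenerate. On a closed manifold, large multiples of a metric are never Ricci tensors [DK, H], so one looks for a metric $g$ and a constant $c>0$ with
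$$\operatorname{Ric}(g)=cT.\tag{1.1}$$

Outside Kähler geometry, the known existence results on closed manifolds are of two kinds. The first kind inverts the Ricci operator near an Einstein metric [H, D2] or, more generally, near a metric with parallel Ricci tensor [De]. The second kind assumes symmetry. The homogeneous theory is surveyed in [BP], and Lauret and Will [LW] study local invertibility among homogeneous metrics. In cohomogeneity one, Verdiani and Ziller [VZ] solve the equation near a singular orbit. Hamilton [H] solved (1.1) for a class of $\mathsf{SO}(3)\times\mathbb Z_2$-invariant metrics on $\mathbb S^3$.

The closest earlier work is that of Buttsworth and Krishnan [BK]. Let $\Omega_k$ be the unit round metric on $\mathbb S^k$. For $n\ge3$ and $m\ge2$, they consider metrics
$$T=dt^2+T_1(t)\,\Omega_{n-1}+T_2(t)\,\Omega_m,\qquad t\in[0,1],$$
on $\mathbb S^n\times\mathbb S^m$. They assume that $T$ is invariant under $t\mapsto1-t$, that $T_1'<0$ and $T_2'\le0$ on $(\frac12,1)$, and that $T_1''(\frac12)<0$. They prove that there are $c=(c_1,c_2)\in(0,\infty)^2$ and an invariant metric $g$ with
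$$\operatorname{Ric}(g)=T_c.\tag{1.2}$$
Here, for any metric $T$ on a product, $T_c=T(\Lambda\cdot,\Lambda\cdot)$, where $\Lambda$ is $\sqrt{c_1}$ on the first factor and $\sqrt{c_2}$ on the second. We know of no later improvement of this theorem. Our main result is the following; the Hölder exponent $\gamma\in(0,1)$ is fixed throughout.

**Theorem A.** *Let $n,m\ge2$ and let $T=T_B+T_2\,\Omega_m$, where $T_B$ is a metric on $\mathbb S^n$ and $T_2$ is any smooth positive function on $\mathbb S^n$. If $n=2$, assume nothing further. If $n\ge3$, assume that $T_B=dt^2+T_1(t)\,\Omega_{n-1}$ with $t\in[0,1]$, and that each critical point $t_*\in(0,1)$ of $T_1$ either is a global maximum or satisfies*
$$T_1(t_*)>\frac{n-2}{2\sqrt{n-1}}\int_0^1\sqrt{T_1}\,dt.\tag{1.3}$$

*(a) There are $c_1,c_2>0$ and a smooth warped product metric $g$ on $\mathbb S^n\times\mathbb S^m$ with $\operatorname{Ric}(g)=c_1T_B+c_2T_2\Omega_m$. If $T$ is invariant under $\mathsf{SO}(n)$, or under $\mathsf{SO}(n)\times\mathbb Z_2$, then so is $g$.*

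*(b) Equation (1.2) is solvable for every smooth metric in a $C^{2,\gamma}$-neighbourhood of $T$. No symmetry or product structure is required of these metrics.*

**Remark.** Under the hypotheses of [BK], the only interior critical point of $T_1$ is its maximum, so part (a) contains their theorem. Condition (1.3) allows $T_1$ to have arbitrarily many local minima. Some condition on $T_1$ is necessary for invariant solutions; see Remark 11. In part (a), $\mathbb S^m$ can be replaced by any product of Einstein manifolds of positive scalar curvature, each with its own function and constant (Theorem 10).

The proof rests on a non-degeneracy theorem that needs neither symmetry nor the Einstein condition. A curvature operator is *pure* if at each point it is diagonal in the basis $e_i\wedge e_j$, for some orthonormal basis $e_i$. This holds in dimensions 2 and 3, for conformally flat metrics, and for hypersurfaces of Euclidean space.

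**Theorem B.** *Let $g_0$ be a metric with positive sectional curvature and pure curvature operator on a closed oriented manifold $B$. Then the linearised Ricci operator at $g_0$ has kernel $\mathbb Rg_0$, and (1.1) is solvable for every smooth metric $C^{2,\gamma}$-close to $\operatorname{Ric}(g_0)$. Moreover, the existence statements of Theorem A hold on $B\times\mathbb S^m$ with $T_B=\operatorname{Ric}(g_0)$.*

We can also solve the original equation (1.1), with one constant, on these products.

**Theorem C.** *Let $T_B$ be as in Theorem A or B, let $T_2>0$ be non-constant, and suppose $(m-4)(n-2)<4$. There is a non-empty open interval $J$ such that (1.1) is solvable for $T=T_B+\mu T_2\Omega_m$ whenever $\mu\in J$. For all but countably many $\mu\in J$, it is solvable for every smooth metric $C^{2,\gamma}$-close to this $T$.*

The equations in [BK] are set up on a larger class of manifolds. Let $\mathsf H\subset\mathsf K\subset\mathsf G$ be compact Lie groups with $\mathsf K/\mathsf H=\mathbb S^{n-1}$ and $\mathsf G/\mathsf K$ not flat. Suppose that the isotropy representation of $\mathsf G/\mathsf H$ has two inequivalent irreducible summands, of dimensions $n-1\ge2$ and $m\ge2$. Then $M=\mathsf G\times_{\mathsf K}\mathbb S^n$ is a cohomogeneity one sphere bundle over $\mathsf G/\mathsf K$. Fix an invariant metric $g_N$ on $\mathsf G/\mathsf K$. A structure constant $\beta\ge0$ measures the twisting of the bundle, and existence is proved in [BK] only when $\beta=0$.

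**Theorem D.** *Let $T=dt^2+T_1\Omega_{n-1}+T_2g_N$ be a smooth invariant metric on $M$, with $T_1$ as in Theorem A. For every value of $\beta$, there are $c_1,c_2>0$ and a smooth invariant metric $g$ with $\operatorname{Ric}(g)=c_1(dt^2+T_1\Omega_{n-1})+c_2T_2g_N$.*

This applies, for example, to $\mathbb{HP}^k\#\overline{\mathbb{HP}^k}$ for $k\ge2$ and to $\mathbb{OP}^2\#\overline{\mathbb{OP}^2}$.

**Remark.** Our solutions have a large second factor. Under their stronger hypotheses, Buttsworth and Krishnan obtain a solution for every value of a size parameter, and we do not recover that whole family.

Our strategy is to stretch the second factor. In the limit, the problem splits into (1.1) on the first factor and a Poisson equation, and Theorem B lets us deform back from the limit. Stretching a factor is a standard device [Be, Chapter 9], and the gauge we use is DeTurck's [D1, D2]. The identity behind Theorem B was suggested by linearising the spinorial comparison arguments of Llarull [Ll], Goette and Semmelmann [GS], and Listing [Li], although its proof uses no spinors.

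Section 2 collects background, and Section 3 studies the linearised equation. Section 4 treats the case that $T_2$ is constant. Section 5 constructs the solutions with large second factor and proves Theorems A(a) and D. Section 6 removes the remaining symmetry and completes the proofs of Theorems A, B and C.

## 2. Preliminaries

Manifolds are closed and connected, and $B$ is oriented, of dimension $n\ge2$. We use orthonormal frames and sum over repeated indices. The norm of a tensor involves all its components, $\|\cdot\|$ is the $L^2$ norm, and $\Delta=\nabla_i\nabla_i$. Our sign convention makes $R_{1212}$ a sectional curvature and $R_{jl}=R_{ijil}$ the Ricci tensor. For any 2-tensor $E$,
$$\nabla_i\nabla_kE_{ij}=\nabla_k\nabla_iE_{ij}+R_{kl}E_{lj}-R_{kijl}E_{il}.\tag{2.1}$$

### 2.1. A curvature condition

For a 2-tensor $E$, not necessarily symmetric, put
$$F_g(E)=R_{il}E_{jl}E_{ji}-R_{ijkl}E_{ik}E_{jl},\qquad(d^\nabla E)_{ijk}=\nabla_iE_{jk}-\nabla_jE_{ik}.$$
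Let $\mathcal K$ be the bundle spanned by $g$ if $n\ge3$, and by $g$ and the area form $\omega$ if $n=2$. We call $g$ *$F$-positive* if $F_g(E)>0$ whenever $E\notin\mathcal K$.

**Lemma 1.** *A metric with pure curvature operator and positive sectional curvature is $F$-positive. The condition is $C^2$-open and implies $\operatorname{Ric}>0$.*

*Proof.* If the curvature operator has eigenvalue $K_{ab}$ on $e_a\wedge e_b$, then expanding the definition gives
$$F_g(E)=\sum_{a<b}K_{ab}\Big[(E_{aa}-E_{bb})^2+(E_{ab}+E_{ba})^2+\sum_{j\ne a,b}(E_{ja}^2+E_{jb}^2)\Big].$$
This proves the first claim. For every metric, $F_g$ is unchanged when an element of $\mathcal K$ is added to $E$. This is immediate for multiples of $g$, and for $n=2$ it follows from the last formula. So $F$-positivity means that $F_g$ is positive definite on $\mathcal K^\perp$, which is an open condition. Finally, $F_g(\xi\otimes\xi)=\operatorname{Ric}(\xi,\xi)$ for a unit vector $\xi$. ∎

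**Lemma 2.** *Let $g$ be $F$-positive, and let $\bar E$ be the $L^2$-projection of $E$ onto the parallel sections of $\mathcal K$. Then*
$$\|E-\bar E\|^2\le C\int\big(|d^\nabla E|^2+F_g(E)\big),$$
*with $C$ uniform on a $C^2$-neighbourhood of $g$.*

*Proof.* Write $E=K+E^\perp$, where $E^\perp\perp\mathcal K$ and $K=\psi g+\psi'\omega$ (with $\psi'=0$ if $n\ge3$). Then $|E^\perp|^2\le CF_g(E)$. Put $\zeta(E)_j=(d^\nabla E)_{iji}$, so that $\zeta(K)_j=(1-n)\nabla_j\psi+\omega_{ji}\nabla_i\psi'$. Let $\bar\psi$ be the mean of $\psi$, and let $\chi$ be the solution of $\Delta\chi=\psi-\bar\psi$ with mean zero. Integrating by parts,
$$(n-1)\|\psi-\bar\psi\|^2=\int\langle\zeta(E)-\zeta(E^\perp),d\chi\rangle\le C\big(\|d^\nabla E\|+\|E^\perp\|\big)\|\chi\|_{H^2}.$$
Since $\|\chi\|_{H^2}\le C\|\psi-\bar\psi\|$, this bounds $\psi-\bar\psi$. When $n=2$, testing against $*d\chi$ treats $\psi'$ in the same way. ∎

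### 2.2. The second contracted Bianchi identity

Let $\mathcal B_g(S)=\operatorname{div}S-\frac12d\operatorname{tr}S$, so that $\mathcal B_g(\operatorname{Ric}(g))=0$. By the Ricci identity, $\mathcal B_g(\mathcal L_Xg)=\Delta X+\operatorname{Ric}(X)$. For two metrics $g$ and $T$, let $\Sigma=\nabla^T-\nabla^g$ be the difference of their Levi-Civita connections, and put
$$V(g,T)=\operatorname{tr}_g\Sigma,\qquad P(g,T)=\operatorname{Ric}(g)+\tfrac12\mathcal L_{V(g,T)}g-T.$$
The Koszul formula gives $T(V,\cdot)=\mathcal B_g(T)$. The derivative of $V$ with respect to $g$ is
$$V'(h)=-\mathcal B_g(h)-h_{ij}\Sigma(e_i,e_j).\tag{2.2}$$
The operator $P(\cdot,T)$ is quasilinear and elliptic, with principal part $-\frac12g^{ij}\partial_i\partial_jg$. Hence its $C^{2,\gamma}$ zeroes are smooth when $T$ is smooth.

If $\operatorname{Ric}(g)>0$, let $L_g$ be the derivative at $g$ of $P(\cdot,\operatorname{Ric}(g))$. Thus $L_gh=\operatorname{Ric}'(h)+\frac12\mathcal L_{V'(h)}g$. This differs from the invertible operator $1-\frac12\Delta$ by lower order terms, so $L_g:C^{2,\gamma}\to C^{0,\gamma}$ is Fredholm of index zero.

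**Lemma 3.** *(i) Suppose that $P(g,T)=0$, and that $(2T-\operatorname{Ric}(g))(V,V)>0$ wherever $V\ne0$. Then $\operatorname{Ric}(g)=T$.*

*(ii) If $\operatorname{Ric}(g)>0$ and $L_gh=\lambda\operatorname{Ric}(g)$ with $\lambda\in\mathbb R$, then $V'(h)=0$ and $\operatorname{Ric}'(h)=\lambda\operatorname{Ric}(g)$.*

*Proof.* (i) Applying $\mathcal B_g$ gives $\Delta V+\operatorname{Ric}(V)=2T(V)$. Therefore $\int|\nabla V|^2+(2T-\operatorname{Ric})(V,V)=0$, and $V=0$.

(ii) Differentiating the Bianchi identity gives $\mathcal B_g(\operatorname{Ric}'(h))=-\operatorname{Ric}(V'(h))$. Applying $\mathcal B_g$ to the equation then gives $\Delta V'-\operatorname{Ric}(V')=0$, so $V'=0$. ∎

## 3. The linearised equation

In this section we prove the first two assertions of Theorem B. For a symmetric 2-tensor $h$, put $C=d^\nabla h$ and $v=\operatorname{div}h-d\operatorname{tr}h$. The first variation of the Ricci tensor [Be, Theorem 1.174] is
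$$2\operatorname{Ric}'(h)_{jk}=\nabla_i\nabla_jh_{ik}+\nabla_i\nabla_kh_{ij}-\Delta h_{jk}-\nabla_j\nabla_k\operatorname{tr}h.$$
By (2.1), this can be written as
$$2\operatorname{Ric}'(h)_{jk}=-\nabla_iC_{ijk}+\nabla_kv_j+R_{kl}h_{lj}-R_{kijl}h_{il}.\tag{3.1}$$
In particular, $\operatorname{tr}\operatorname{Ric}'(h)=\operatorname{div}v$.

**Theorem 4.** *Let $g$ be a metric on a closed manifold with $b_1=0$, and suppose $\operatorname{tr}\operatorname{Ric}'(h)=0$. There is a unique exact 2-form $A$ with $\nabla_iA_{ij}=v_j$, and $E=h+A$ satisfies*
$$2\int\langle\operatorname{Ric}'(h),h\rangle=\int\Big(\tfrac12|d^\nabla E|^2+F_g(E)\Big).\tag{3.2}$$

*Proof.* The form $v$ is coclosed, hence coexact, and Hodge theory provides $A$. Since $v$ is coclosed, we also have $\int\langle v,\operatorname{div}h\rangle=\int|v|^2$. Pairing (3.1) with $h$ therefore gives
$$2\int\langle\operatorname{Ric}'(h),h\rangle=\int\Big(\tfrac12|C|^2-|v|^2+F_g(h)\Big).\tag{3.3}$$
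Because $dA=0$, we have
$$(d^\nabla E)_{ijk}=C_{ijk}-\nabla_kA_{ij},\qquad|\nabla A|^2=2\nabla_kA_{ij}\nabla_iA_{kj}.$$
Now integrate by parts and use (2.1), noting that $R_{ikjl}h_{kl}$ is symmetric in $i$ and $j$:
$$\int|\nabla A|^2=2\int\big(|v|^2-F_g(A)\big),$$
$$\int C_{ijk}\nabla_kA_{ij}=-2\int A_{ij}\nabla_k\nabla_ih_{kj}=2\int\big(|v|^2-R_{il}h_{lj}A_{ij}\big).$$
Consequently,
$$\tfrac12\int|d^\nabla E|^2=\int\Big(\tfrac12|C|^2-|v|^2+2R_{il}h_{lj}A_{ij}-F_g(A)\Big).$$
On the other hand, $F_g(E)=F_g(h)+F_g(A)-2R_{il}h_{lj}A_{ij}$. Adding these two formulas and comparing with (3.3) proves (3.2). ∎

**Proposition 5.** *Let $g_0$ be $F$-positive. Then $\ker\operatorname{Ric}'=\mathbb Rg_0$, and the map*
$$(h,\lambda)\mapsto L_{g_0}h-\lambda\operatorname{Ric}(g_0)$$
*is an isomorphism from $\{h\in C^{2,\gamma}:\int\operatorname{tr}h=0\}\times\mathbb R$ onto $C^{0,\gamma}$.*

*Proof.* By Bochner's theorem, $b_1=0$. If $\operatorname{Ric}'(h)=0$, then (3.2) forces $E\in\mathcal K$ everywhere, so $h=\psi g_0$. Then $0=\operatorname{div}v=(1-n)\Delta\psi$, so $\psi$ is constant.

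The displayed map has index zero. If $(h,\lambda)$ is in its kernel, then $h$ is smooth, and $\operatorname{Ric}'(h)=\lambda\operatorname{Ric}(g_0)$ by Lemma 3(ii). The trace of the left side is a divergence and the scalar curvature is positive, so $\lambda=0$. Hence $h\in\mathbb Rg_0$, and the normalisation gives $h=0$. ∎

By Proposition 5 and the implicit function theorem, $P(g,cT)=0$ has a solution near $(g_0,1)$ whenever $T$ is $C^{2,\gamma}$-close to $\operatorname{Ric}(g_0)$. Lemma 3(i) then gives $\operatorname{Ric}(g)=cT$. Together with Lemma 1, this proves the first two assertions of Theorem B.

## 4. The case that $T_2$ is constant

When $T_2$ is constant, it is enough to solve (1.1) on the first factor. We need the solution to be $F$-positive.

**Theorem 6.** *Let $T_B$ be as in Theorem A. There are $c>0$ and an $F$-positive metric $g_0$ with $\operatorname{Ric}(g_0)=cT_B$. If $T_B$ is invariant under $\mathsf{SO}(n)$, or under $\mathsf{SO}(n)\times\mathbb Z_2$, then so is $g_0$.*

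Suppose first that $n=2$, and let $K$ be the Gauss curvature of $T_B$. Take $c=4\pi/\operatorname{Area}(T_B)$, and let $\psi$ be the solution of $\Delta_{T_B}\psi=K-c$ with mean zero. Then $g_0=e^{2\psi}T_B$ has the required properties.

For the rest of the section, let $d=n-1\ge2$. As in [H] and [BK, Section 4], we take as unknown the arclength derivative $p$ of the warping function. In place of their shooting method, we use a fixed point argument, which needs no reflection symmetry. Put
$$Q=cT_1-(d-1)(1-p^2),\qquad Q_+=\max(Q,0).$$

**Lemma 7.** *There are $c\ge c_-:=2\sqrt d\big/\int_0^1\sqrt{T_1}$ and $p\in C^1[0,1]$ with*
$$p'=-\sqrt{cQ_+/d},\qquad p(0)=1,\qquad p(1)=-1.$$
*If $T_1(1-t)=T_1(t)$, we can arrange that $p(1-t)=-p(t)$.*

*Proof.* For continuous $p:[0,1]\to[-1,1]$, let $I(c,p)=\int_0^1\sqrt{cQ_+/d}$. This is continuous, and strictly increasing in $c$ wherever it is positive. It is at most $2c/c_-$, and it tends to infinity with $c$, uniformly in $p$. So $I(c,p)=2$ defines a bounded continuous function $c(p)\ge c_-$.

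With $c=c(p)$, the map $p\mapsto1-\int_0^t\sqrt{cQ_+/d}$ sends the closed unit ball of $C^0[0,1]$ continuously into a uniformly Lipschitz subset of itself. Schauder's theorem gives a fixed point. In the symmetric case, restrict the map to functions that are odd about $\frac12$. ∎

**Lemma 8.** *We have $Q>0$ on $(0,1)$.*

*Proof.* Suppose not. Since $Q$ is $C^1$ and vanishes at both ends, it has an interior minimum $t_*$ with $Q(t_*)\le0$. There $p'=0$, so $T_1'(t_*)=0$. Also $T_1(t_*)\le(d-1)/c_-$, so (1.3) fails and $t_*$ is a global maximum of $T_1$. Writing $p_*=p(t_*)$, we get
$$Q\le Q-Q(t_*)\le(d-1)(p^2-p_*^2)\quad\text{on }[0,1].$$
Suppose $p_*\ge0$. On $[t_*,1]$, the function $z=p_*-p$ is non-negative, and $p^2-p_*^2=z^2-2p_*z\le z^2$. Hence $z'\le Cz$ and $z(t_*)=0$. So $z\equiv0$, which contradicts $p(1)=-1$. If $p_*\le0$, the same argument run backwards on $[0,t_*]$ contradicts $p(0)=1$. ∎

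Thus $q=\sqrt{dQ/c}$ is smooth and positive on $(0,1)$, and
$$p'=-\tfrac cd\,q,\qquad\tfrac cd\,q^2+(d-1)(1-p^2)=cT_1.\tag{4.1}$$

**Lemma 9.** *Near $t=0$, the function $q$ extends to a smooth odd function with $q'(0)=1$, and $p$ extends to a smooth even function.*

*Proof.* Extend $T_1=t^2+O(t^4)$ to a smooth even function. Near $t=0$, equation (4.1) gives $p=\mathsf p(t,q)$, where
$$\mathsf p(t,q)=\Big(1-\tfrac c{d-1}\big(T_1(t)-q^2/d\big)\Big)^{1/2}$$
is smooth and even near the origin. Differentiating (4.1) gives $qq'=\frac d2T_1'-(d-1)pq$. So the graph of $q$ is an orbit of the smooth odd vector field
$$(t,q)\mapsto\Big(q,\ \tfrac d2T_1'(t)-(d-1)\,\mathsf p(t,q)\,q\Big).$$
The origin is a saddle with eigenvalues $1$ and $-d$, and its unstable direction is $(1,1)$. Since $0<q\le\sqrt{dT_1}$, our orbit tends to the origin in backward time. It therefore lies on the unstable manifold. This is a smooth curve, tangent to $(1,1)$ and symmetric about the origin, and the claims follow. ∎

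*Proof of Theorem 6.* Choose $f>0$ on $(0,1)$ with $f'/f=p/q$. Put $\ell=f/q$ and $g_0=\ell^2dt^2+f^2\Omega_d$. If $s$ denotes arclength, then $f_s=p$ and $f_{ss}=-cq^2/(df)$. The curvature operator is pure, with eigenvalues
$$-\frac{f_{ss}}f=\frac c{d\ell^2}>0,\qquad\frac{1-p^2}{f^2}>0.$$
By (4.1), $\operatorname{Ric}(g_0)=cT_B$.

By Lemma 9, $p/q-1/t$ is smooth and odd at $t=0$. Hence $f/t$ and $\ell$ are smooth, even and positive there, with the same value at $0$. This means that $g_0$ extends smoothly over the pole. The curvature at the pole is isotropic, and equals $c/(d\ell(0)^2)>0$. The substitution $(t,p)\mapsto(1-t,-p)$ treats the other pole.

Lemma 1 now shows that $g_0$ is $F$-positive. If $p$ is odd about $\frac12$, then $q$, $f$ and $\ell$ are even about $\frac12$. ∎

## 5. A family of solutions

**Theorem 10.** *Let $g_0$ be an $F$-positive metric on $B$ with $\operatorname{Ric}(g_0)=cT_B$, where $c>0$. For $i=2,\dots,r$, let $(N_i,g_i)$ have dimension $d_i$ and satisfy $\operatorname{Ric}(g_i)=\alpha_ig_i$ with $\alpha_i>0$, and let $T_i$ be a smooth positive function on $B$. For all small $\epsilon>0$, there are constants $c_1,\dots,c_r>0$ and a smooth metric*
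$$g_\epsilon=\bar g+\sum_i\epsilon^{-1}e^{2\epsilon w_i}g_i\qquad\text{with}\qquad\operatorname{Ric}(g_\epsilon)=c_1T_B+\sum_ic_iT_ig_i,$$
*where $\bar g$ is a metric and the $w_i$ are functions on $B$. The data $(\bar g,w_i,c_1,c_i)$ depend analytically on $\epsilon$ in $C^{2,\gamma}$, up to and including $\epsilon=0$, where $\bar g=g_0$. Any diffeomorphism of $B$ that preserves $g_0$ and every $T_i$ preserves these data.*

### 5.1. Construction of the solutions

*Proof of Theorem 10.* Write $T_c=c_1T_B+\sum c_iT_ig_i$ and $U=\sum d_iw_i$. For a metric $g$ of the stated form, the warped product formulas [Be, Section 9.J] show that $V(g,T_c)$ is tangent to $B$ and equals
$$V=V(\bar g,T_B)+\epsilon\nabla U-\frac\epsilon2\sum_id_i\frac{c_i}{c_1}e^{-2\epsilon w_i}\operatorname{grad}_{T_B}T_i.$$
They also give $P(g,T_c)=\Phi_1+\sum\Phi_ig_i$, where
$$\begin{aligned}\Phi_1&=\operatorname{Ric}(\bar g)+\tfrac12\mathcal L_V\bar g-\epsilon\sum_id_i\big(\nabla^2w_i+\epsilon\,dw_i\otimes dw_i\big)-c_1T_B,\\ \Phi_i&=\alpha_i-e^{2\epsilon w_i}\big(\Delta w_i+\langle\epsilon\nabla U-V,\nabla w_i\rangle\big)-c_iT_i.\end{aligned}\tag{5.1}$$
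Here $\nabla$ and $\Delta$ refer to $\bar g$. We impose the normalisations $\int\operatorname{tr}_{g_0}(\bar g-g_0)=0$ and $\int w_i=0$, integrating with respect to $g_0$. Then $\Phi=(\Phi_1,\dots,\Phi_r)$ is an analytic map of $(\epsilon,\bar g,c_1,w_i,c_i)$ from $C^{2,\gamma}$ data to $C^{0,\gamma}$ data. It is defined for $\epsilon\le0$ as well.

At $\epsilon=0$ we have $\Phi_1=P(\bar g,c_1T_B)$. So a zero of $\Phi$ is given by
$$\bar g=g_0,\qquad c_1=c,\qquad c_i=\frac{\alpha_i\operatorname{Vol}(g_0)}{\int T_i},\qquad\Delta w_i=\alpha_i-c_iT_i.\tag{5.2}$$
The derivative of $\Phi$ in $(\bar g,c_1,w_i,c_i)$ at this zero is block triangular. Its first diagonal block is an isomorphism by Proposition 5. The other diagonal blocks are $(\dot w_i,\dot c_i)\mapsto-\Delta\dot w_i-\dot c_iT_i$, and these are isomorphisms because $\int T_i\ne0$.

The implicit function theorem gives a unique analytic curve of zeroes near (5.2), and uniqueness gives the statement about symmetries. For $\epsilon>0$ we have $P(g_\epsilon,T_c)=0$, so $g_\epsilon$ is smooth. The field $V$ is tangent to $B$, and the restriction of $2T_c-\operatorname{Ric}(g_\epsilon)$ to $TB$ tends to $cT_B>0$ as $\epsilon\to0$. By Lemma 3(i), $\operatorname{Ric}(g_\epsilon)=T_c$ for small $\epsilon$. ∎

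*Proof of Theorem A(a).* Combine Theorems 6 and 10. ∎

**Remark 11.** For rotationally symmetric $T_B$ with $n\ge3$, the following are equivalent:

1. Equation (1.1) has a rotationally symmetric solution for $T_B$.
2. Equation (1.2) has an $\mathsf{SO}(n)\times\mathsf{SO}(m+1)$-invariant solution for every positive $T_2(t)$.

Indeed, a metric $ds^2+f^2\Omega_{n-1}$ on $\mathbb S^n$ with $\operatorname{Ric}>0$ has $f_{ss}<0$, and hence $|f_s|<1$, away from the poles. So it is $F$-positive, and Theorem 10 gives 2. Conversely, take $T_2$ constant, and let $\bar g+f_2^2\Omega_m$ be a solution. Then $\Delta(f_2^m)=m(m-1-c_2T_2)f_2^{m-2}$ has one sign, so $f_2$ is constant and $\operatorname{Ric}(\bar g)=c_1T_B$. Hamilton [H] gave an example on $\mathbb S^3$ for which 1 fails.

### 5.2. Sphere bundles

*Proof of Theorem D.* Let $\bar g=\ell^2dt^2+f_1^2\Omega_{n-1}$ be a smooth $\mathsf O(n)$-invariant metric on $\mathbb S^n$, and let $f_2>0$ be a smooth invariant function. Using the canonical connection of $M\to\mathsf G/\mathsf K$, these define a smooth invariant metric $g=\bar g+f_2^2g_N$ on $M$.

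Let $\alpha>0$ be the Einstein constant of $g_N$. By [BK, Section 2.4], $\operatorname{Ric}(g)$ is given by the warped product formula plus
$$\beta\,\frac m{n-1}\,\frac{f_1^4}{f_2^4}\,\Omega_{n-1}-2\beta\,\frac{f_1^2}{f_2^2}\,g_N.\tag{5.3}$$
The formulas for $\mathcal B_g(T_c)$, and hence for $V$ and $\mathcal L_Vg$, do not involve $\beta$ [BK, Section 2.5].

Let $\xi_j$ run over the standard rotation fields $x_a\partial_b-x_b\partial_a$, $a<b$, of the $\mathsf O(n)$-action. Then
$$f_1^4\,\Omega_{n-1}=\sum_j\bar g(\xi_j,\cdot)\otimes\bar g(\xi_j,\cdot),\qquad(n-1)f_1^2=\sum_j\bar g(\xi_j,\xi_j).$$
Both expressions are polynomial in $\bar g$, with coefficients that are smooth on all of $\mathbb S^n$. Setting $f_2^2=\epsilon^{-1}e^{2\epsilon w_2}$, we see that (5.3) adds to (5.1) analytic terms that vanish at $\epsilon=0$. The proof of Theorem 10 therefore applies in the spaces of $\mathsf O(n)$-invariant tensors, with $g_0$ supplied by Theorem 6. ∎

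### 5.3. The ratio of the scaling constants

From now on there is a single fibre, $(\mathbb S^m,\Omega_m)$. We write $w=w_2$ and $\alpha=m-1$.

**Lemma 12.** *If $T_2$ is non-constant and $(m-4)(n-2)<4$, then $\mu(\epsilon)=c_2/c_1$ satisfies $\mu'(0)>0$.*

*Proof.* Dots denote $\epsilon$-derivatives at $0$. Put $h=\dot{\bar g}$, which is smooth by elliptic regularity. Since $V=0$ along the family, the first equation of (5.1) gives $\operatorname{Ric}'(h)=m\nabla^2w+\dot c_1T_B$. Integrating the trace shows that $\dot c_1=0$.

Multiplying the second equation by $e^{(m-2)\epsilon w}$ and integrating gives
$$\int(\alpha-c_2T_2)\,e^{(m-2)\epsilon w}\,dv_{\bar g}=0.$$
Differentiating this and using (5.2), we find
$$\dot c_2\int T_2=\int\Delta w\,\Big((m-2)w+\tfrac12\operatorname{tr}h\Big).\tag{5.4}$$

Let $k=h+\frac m{n-1}wg_0$. Since $\operatorname{Ric}'(wg_0)=-\frac{n-2}2\nabla^2w-\frac12(\Delta w)g_0$, we have
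$$\operatorname{Ric}'(k)=\frac m{2(n-1)}\big(n\nabla^2w-(\Delta w)g_0\big).$$
This is trace-free, so $\operatorname{div}\operatorname{div}k=\Delta\operatorname{tr}k$, and Theorem 4 gives
$$0\le\int\langle\operatorname{Ric}'(k),k\rangle=\frac m2\int\Delta w\,\operatorname{tr}k.$$
Substituting $\operatorname{tr}h=\operatorname{tr}k-\frac{mn}{n-1}w$ in (5.4), we obtain
$$\dot c_2\int T_2\ \ge\ \frac{4-(m-4)(n-2)}{2(n-1)}\int|\nabla w|^2.$$
The right side is positive, because $w$ is non-constant by (5.2). ∎

## 6. Perturbations without symmetry

Let $g_\epsilon$ be the family of Theorem 10 on $M=B\times\mathbb S^m$, and put $\mathsf G=\mathsf{SO}(m+1)$. The operator $L_\epsilon=L_{g_\epsilon}$ commutes with $\mathsf G$.

**Theorem 13.** *For all but countably many small $\epsilon>0$, every element of $\ker L_\epsilon$ is $\mathsf G$-invariant.*

We treat one representation of $\mathsf G$ at a time.

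**Lemma 14.** *Let $\pi$ be a non-trivial irreducible representation of $\mathsf G$. For all sufficiently small $\epsilon>0$, depending on $\pi$, the operator $L_\epsilon$ is injective on the $\pi$-isotypic component.*

*Proof.* Suppose that, along a sequence $\epsilon\to0$, this component contains some $h\ne0$ with $L_\epsilon h=0$. By Lemma 3(ii), $V'(h)=0$ and $\operatorname{Ric}'(h)=0$. Let $E=h+A$ be as in Theorem 4, and put $Z=d^\nabla E$. The map $h\mapsto A$ is linear and equivariant, so $E$ also lies in the $\pi$-component. We have
$$\int\Big(\tfrac12|Z|^2+F_{g_\epsilon}(E)\Big)=0.\tag{6.1}$$

Put $f=\epsilon^{-1/2}e^{\epsilon w}$. We use frames $e_a$ on $B$ and $e_\mu=f^{-1}\hat e_\mu$ on the fibre, where $e_a$ is $\bar g$-orthonormal and $\hat e_\mu$ is $\Omega_m$-orthonormal. Taking components in these frames identifies tensors on $M$ with tensors on the Riemannian product $(B,\bar g)\times(\mathbb S^m,\Omega_m)$. Let $D$ be the connection of this product. Then
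$$\nabla_a=D_a,\qquad\nabla_\mu=f^{-1}D_\mu+(\text{a zeroth order operator of size }O(\epsilon)).\tag{6.2}$$
We integrate against $e^{m\epsilon w}dv_{\bar g}\,dv_{\Omega_m}$, which is a constant multiple of $dv_{g_\epsilon}$, and we normalise $\|E\|=1$. Estimates for tensors below are in $L^2$. The $\pi$-component of each tensor bundle on $\mathbb S^m$ is finite-dimensional, so $D_\mu$ is bounded on it. In particular, $\nabla_\mu E$ and $\nabla_\mu h$ are $O(\sqrt\epsilon)$.

The curvature tensor of $g_\epsilon$ is the sum of three parts:

- the curvature tensor $\bar R$ of $\bar g$;
- a tensor of constant curvature $\kappa=f^{-2}(1-|df|^2)=\epsilon+O(\epsilon^2)$ in the fibre directions;
- a mixed part with $R_{a\mu b\nu}=-\big(\epsilon\nabla_a\nabla_bw+O(\epsilon^2)\big)\delta_{\mu\nu}$.

Write $E^B=(E_{ab})$ and $E^N=(E_{\mu\nu})$. Since $F$ is linear in the curvature,
$$\begin{aligned}F_{g_\epsilon}(E)={}&F_{\bar g}(E^B)+\bar R_{ab}E_{\mu a}E_{\mu b}+\kappa\big(F_{\Omega_m}(E^N)+(m-1)E_{a\mu}E_{a\mu}\big)\\&+\epsilon\,\Theta(\nabla^2w,E)+O(\epsilon^2)|E|^2.\end{aligned}\tag{6.3}$$
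Here $\Theta$ is a fixed $\mathsf O(n)\times\mathsf O(m)$-invariant expression, linear in its first argument and quadratic in its second. The terms on the first line are non-negative, because $\bar g$ is close to $g_0$ and hence $F$-positive.

*Step 1: $E$ is nearly parallel along $B$.* By (6.1) and (6.3),
$$Z=O(\sqrt\epsilon),\qquad E_{\mu a}=O(\sqrt\epsilon),\qquad\int F_{\bar g}(E^B)=O(\epsilon).$$
Apply Lemma 2 on each slice $B\times\{y\}$. It shows that $E^B$ is within $O(\sqrt\epsilon)$ of a section of $\mathcal K$ that is parallel along $B$. Next,
$$D_aE_{\mu\nu}=Z_{a\mu\nu}+\nabla_\mu E_{a\nu}=O(\sqrt\epsilon).$$
By the Poincaré inequality, $E^N$ is within $O(\sqrt\epsilon)$ of its mean over $B$.

It remains to estimate $\sigma_a=E_{a\nu}$, which we view as a 1-form on $B$ for each $y$ and $\nu$. Its exterior derivative is $Z_{ab\nu}=O(\sqrt\epsilon)$. The metrics $T_c$ and $g_\epsilon$ are both warped products, so $\Sigma(e_a,e_b)$ and $\Sigma(e_\mu,e_\nu)$ are tangent to $B$, while
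$$\Sigma(e_a,e_\mu)=\big(\tfrac12D_a\log T_2-\epsilon D_aw\big)e_\mu.$$
By (2.2) and (6.2), the $\nu$-component of $V'(h)=0$ therefore gives
$$D_a(T_2h_{a\nu})=O(\sqrt\epsilon).$$
Since $b_1(B)=0$, we can write $\sigma=d\chi+\sigma'$, where $\chi$ has mean zero and $\|\sigma'\|\le C\|d\sigma\|$. Using $2h_{a\nu}=\sigma_a+E_{\nu a}$, we have on each slice
$$\int_BT_2|d\chi|^2=\int_BT_2\,(2h_{a\nu}-E_{\nu a}-\sigma'_a)D_a\chi\le C\big(\|D_a(T_2h_{a\nu})\|+\|E_{\nu\cdot}\|+\|\sigma'\|\big)\|d\chi\|.$$
Hence $\sigma=O(\sqrt\epsilon)$.

The means over $B$ obtained above lie in a fixed finite-dimensional space of functions and tensors on $\mathbb S^m$. So, along a subsequence, $E$ converges in $L^2$ to
$$E_0=K(y)+S(y).$$
Here each $K(y)$ is a parallel section of $\mathcal K$ on $(B,g_0)$, and $S$ is a 2-tensor on $\mathbb S^m$. The limit has norm one and lies in the $\pi$-component.

*Step 2: the limit is invariant.* At each point, $E_0$ is fixed by the group $\mathsf{SO}(n)$ acting on $TB$. So $\Theta(\nabla^2w,E_0)$ depends on $\nabla^2w$ only through its trace. It is therefore $\Delta w$ times a function of $y$, and its integral vanishes.

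Dividing (6.1) by $\epsilon$ and using (6.3), we conclude that
$$Z=o(\sqrt\epsilon),\qquad F_{\Omega_m}(S)=0.$$
By (6.2),
$$\epsilon^{-1/2}Z_{\lambda\mu\nu}=D_\lambda E_{\mu\nu}-D_\mu E_{\lambda\nu}+o(1).$$
Since $D_\mu$ is bounded, we can pass to the limit and get $d^\nabla S=0$ on $\mathbb S^m$. By Lemma 2, $S$ is a parallel section of the bundle $\mathcal K$ of $\mathbb S^m$, so it is $\mathsf G$-invariant. Similarly,
$$\epsilon^{-1/2}Z_{\mu ab}=D_\mu E_{ab}-\epsilon^{-1/2}D_aE_{\mu b}+o(1).$$
Contract this with $\bar g$, and also with the area form if $n=2$, and integrate over $(B,\bar g)$. The middle term is a divergence and drops out. In the limit, we find that $K(y)$ is independent of $y$.

Thus $E_0$ is a non-zero $\mathsf G$-invariant element of the $\pi$-component, which is impossible. ∎

*Proof of Theorem 13.* Let $(0,\epsilon_0)$ be an interval on which Theorem 10 holds. On each isotypic component, $L_\epsilon$ is an analytic family of Fredholm operators. The index is zero, because $L_\epsilon$ is a compact equivariant perturbation of $1-\frac12\Delta$.

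For non-trivial $\pi$, Lemma 14 shows that this family is invertible for some $\epsilon$. By the analytic Fredholm theorem (see the appendix), it is invertible outside a discrete subset of $(0,\epsilon_0)$. There are countably many $\pi$, and $\ker L_\epsilon$ is the sum of its isotypic parts. ∎

*Proof of Theorem A(b) and the last assertion of Theorem B.* In both settings we have an $F$-positive metric $g_0$, by Theorem 6 or Lemma 1, so Theorem 10 applies. Fix a small $\epsilon$ for which the conclusion of Theorem 13 holds. Consider the smooth map
$$(g,c,T')\mapsto P(g,T'_c)\in C^{0,\gamma},$$
where $g$ and $T'$ are arbitrary $C^{2,\gamma}$ metrics on $M$ and $c=(c_1,c_2)$. It vanishes at $(g_\epsilon,c(\epsilon),T)$. We claim that its derivative in $(g,c)$ at this point is surjective.

The $\mathsf G$-invariant symmetric 2-tensors are exactly those of warped form. They lie in the image, because the derivative of $\Phi$ in (5.1) remains an isomorphism for small $\epsilon$. On the complementary space of tensors with zero $\mathsf G$-average, $L_\epsilon$ is injective and has index zero, so it is surjective. This proves the claim.

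The kernel of the derivative is finite-dimensional. So the implicit function theorem gives a zero $(g,c)$ near $(g_\epsilon,c(\epsilon))$ for every $T'$ near $T$. If $T'$ is smooth, then so is $g$. By continuity, $2T'_c-\operatorname{Ric}(g)>0$, and Lemma 3(i) gives $\operatorname{Ric}(g)=T'_c$. ∎

*Proof of Theorem C.* By Lemma 12, $\mu'>0$ on some interval $(0,\epsilon_0)$. Let $J$ be the image of this interval under $\mu$. Since
$$\operatorname{Ric}(g_\epsilon)=c_1\big(T_B+\mu(\epsilon)T_2\Omega_m\big),$$
the first assertion follows.

Now fix $\epsilon$ as in Theorem 13, put $\mu=\mu(\epsilon)$, and add the equation $c_2/c_1=\mu$ to the system in the preceding proof. The derivative remains surjective. Indeed, the vector $\frac d{d\epsilon}(g_\epsilon,c(\epsilon))$ lies in the kernel of the old derivative, and it changes $c_2/c_1$ at the non-zero rate $\mu'(\epsilon)$.

So every smooth $T'$ near $T_B+T_2\Omega_m$ admits a solution of $\operatorname{Ric}(g)=c_1T'_{(1,\mu)}$. The tensors $T'_{(1,\mu)}$ fill a neighbourhood of $T_B+\mu T_2\Omega_m$. ∎

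## Appendix. Standard results

We have used the following three classical facts.

1. *Unstable manifold theorem.* At a hyperbolic zero of a smooth vector field, the nearby points whose backward orbits stay close to the zero and converge to it form a smooth submanifold tangent to the unstable eigenspace.
2. *Analytic implicit function theorem.* For a real-analytic map between Banach spaces with invertible partial derivative, the implicit function is real-analytic.
3. *Analytic Fredholm theorem.* Let a real-analytic family of Fredholm operators of index zero be parametrised by an open interval. If it is invertible at one point, then it is invertible outside a discrete subset of the interval.
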